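\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\renewcommand{\d}{{\rm d}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dens}{dens}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\sub}[1]{\medskip\noindent{\em #1}\ }
\newcommand{\done}{\hfill\rule{5pt}{5pt}\medskip}

\title{\bf Bicomplexes and the Independence of Conserved Currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many of the conserved currents produced by the bicomplex iteration are independent. For a traceless irreducible linear system of Yang--Mills type, in any number of dimensions, either all currents are trivial, or nontrivial ones occur at infinitely many levels with bounded gaps. For an ordinary zero curvature representation, the first case occurs exactly when the spectral parameter is formally removable. If the structure algebra is absolutely simple, the number of new currents per level either vanishes identically or becomes periodic, with sum over a period equal to the dimension of that algebra. Applications include chiral models and the self-dual Yang--Mills equations.
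\end{abstract}

\section{Introduction}

Let $\delta$ and $\d$ be anticommuting maps of degree one and square zero on a graded vector space. A solution $\chi=\sum_{m\ge0}\la^m\chi^{(m)}$ of
\begin{equation}\label{lin}
 \delta\chi=\la\,\d\chi
\end{equation}
gives a chain of $\delta$-closed elements $J^{(m)}=\d\chi^{(m-1)}=\delta\chi^{(m)}$. Dimakis and M\"uller-Hoissen \cite{DMH} attached such a bicomplex to a number of integrable models and obtained their conserved currents from this chain. The nonlocal currents of the chiral model \cite{LP,BIZZ} and of the self-dual Yang--Mills equations \cite{PSW,Poh} arise in this way, and the construction has recently been extended to deformed sigma models \cite{BFGT}. It shows that $J^{(m)}$ is conserved. It does not show that $J^{(m)}$ is new, since the potential $\chi^{(m)}$ could be a function of the fields and of the earlier potentials.

This can happen, and Lax pairs which carry almost no information are well known \cite{CN,Sak}. A standard safeguard is to demand that $\la$ cannot be gauged away. Marvan \cite{Mar} studies this condition order by order in $\la$, by cohomological methods. Independence of an infinite chain of nonlocal currents has been proved for individual equations, by a close analysis of the kernels of the total derivatives \cite{KSM,KS}. The general result known to us is that of Krasil'shchik \cite{Kra}: a nontrivial finite-dimensional covering of an equation in two variables yields at least {\em one} nontrivial nonlocal conservation law. As noted there, the method fails for the infinite-dimensional coverings which are typical of higher dimensions.

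On the algebraic side, the closest work is the Galois theory of linear systems with parameters \cite{CS,BCD}. For a simple Galois group it shows that the $\la$-derivatives of $\chi$ are as independent as possible, unless the system is isomonodromic. That statement concerns a {\em generic} value of $\la$. The iteration takes place at the special value $\la=0$, where the Galois group may collapse completely, and where the statement is false in general (see section 4.2).

We treat all bicomplexes in which $\delta$ is a covariant derivative along some of the coordinates and $\d$ is a covariant derivative along constant vector fields. The same proofs cover every matrix zero curvature representation, expanded at a regular point. Nothing is assumed about the order or the form of the field equations. Let $c_m$ be the number of new currents at level $m$. The results are the following.
\begin{itemize}
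\item If the linear system is traceless and irreducible, one nontrivial current forces nontrivial currents at infinitely many levels, with bounded gaps. For a zero curvature representation this happens if and only if $\la$ is not formally removable (Theorem 1).
\item If the structure algebra is absolutely simple of dimension $D$, then either all $c_m$ vanish, or there is an integer $e\ge1$ with
\[
 c_m+c_{m+1}+\dots+c_{m+e-1}=D\qquad\mbox{for all large }m
\]
(Theorem 2). The hypothesis holds for every traceless irreducible system of prime size.
\item For a zero curvature representation, $e$ is the order in $\la$ of the true spectral parameter. For an autonomous bicomplex in which $\d$ involves further coordinates, $e=1$ (Theorem 3).
\end{itemize}

Section 2 fixes the definitions and translates the problem into one about a Lie algebra of matrix power series. The theorems are proved in section 3. Section 4 contains applications, and examples which show that the hypotheses are needed. Section 5 states what remains open.

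\section{Regular bicomplexes and their structure algebra}

Let $K\supset\CC$ be a field with commuting $\CC$-linear derivations $\pa_1,\dots,\pa_n$ and $\pa'_1,\dots,\pa'_p$, where $p\ge0$. We call the $\pa'_k$ {\em transverse}. Typically $K$ consists of rational or meromorphic functions of the coordinates, the fields and their derivatives, taken modulo the field equations. Let $\Lambda_n$ be the exterior algebra on $\xi^1,\dots,\xi^n$. A bicomplex on $\gl_N(K)\otimes\Lambda_n$ is {\em regular} if
\begin{equation}\label{reg}
\begin{aligned}
 \delta\phi&=\sum_i(\pa_i+B_i)\phi\;\xi^i,\\
 \d\phi&=\sum_i(d_i+A_i)\phi\;\xi^i,\qquad d_i=\sum_ja_{ij}\pa_j+\sum_kb_{ik}\pa'_k,
\end{aligned}
\end{equation}
with $A_i,B_i\in\gl_N(K)$ and $a_{ij},b_{ik}\in\CC$. Solving (\ref{lin}) for $\pa_i\chi$ gives
\begin{equation}\label{sys}
 \pa_i\chi=v_i\cdot\pa'\chi+U_i\chi,\qquad v_i\in\la\,\CC[[\la]]^p,\quad U_i\in\gl_N(K[[\la]]),
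\end{equation}
where $v=\la(1-\la a)^{-1}b$ and $U_i(0)=-B_i$. Only the form (\ref{sys}) will be used, with $J^{(m)}=\delta\chi^{(m)}$. So everything below applies to any compatible system of this form. For $p=0$ this is an arbitrary zero curvature representation which is regular at $\la=0$.

We fix a solution with invertible $\chi^{(0)}$ in an extension of $K$. One exists: adjoin the entries of all $\pa'^\alpha\chi^{(m)}$ as indeterminates and define their $\pa_i$-derivatives by (\ref{sys}). Let $K_m$ be the field generated over $K$ by the entries of the $\pa'^\alpha\chi^{(k)}$ with $k<m$, and put
\[
 L=\bigcup_mK_m,\qquad C=\{f\in L:\ \pa_if=0\mbox{ for all }i\}.
\]
We assume that $C$ is algebraically closed and contained in $K$. If $p>0$, we also assume that $K$ contains coordinates $y^j$ with $\pa_iy^j=\delta_i^j$ and $\pa'_ky^j=0$. Both conditions can be arranged by adjoining first the $y^j$ and then the algebraic closure of $C$. If $p=0$ and the constants of $K$ are $\CC$, one can instead keep $K$ fixed and use a Picard--Vessiot extension \cite{vPS} at each level.

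For $m\ge1$ put $w^{(m)}=(\chi^{(0)})^{-1}\chi^{(m)}$. Since $\delta\chi^{(0)}=0$, we have
\begin{equation}
 j^{(m)}:=(\chi^{(0)})^{-1}J^{(m)}=\sum_i\pa_iw^{(m)}\,\xi^i .
\end{equation}
A {\em current of level $m$} is a $C$-linear combination $j=\sum_ij_i\xi^i$ of entries of the $\pa'^\alpha j^{(m)}$. Its components lie in $K_m$ and obey the conservation laws $\pa_ij_k=\pa_kj_i$. It is {\em trivial} if $j_i=\pa_if$ for some $f\in K_m$. All currents of lower level have potentials in $K_m$, so a nontrivial current is independent of all earlier ones.

The currents of level $m$, modulo trivial ones, form a finitely generated left module over ${\cal D}=C[\pa'_1,\dots,\pa'_p]$. We define $c_m$ as its rank. For $p=0$ this is the number of linearly independent new conservation laws. For $p>0$ it is the largest number of currents which are independent together with all their transverse derivatives.

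Let $\nu_s$ be the number of multi-indices $\alpha$ with $|\alpha|<s$, so that $\nu_s=1$ if $p=0$. We use the following fact \cite{Joh}. In a finitely generated $\cal D$-module, let $t_s$ be the $C$-dimension of the span of the derivatives of order less than $s$ of the generators. Then $t_s/\nu_s$ tends to the rank.

\medskip
The transverse derivatives can be traded for formal parameters $\om=(\om_1,\dots,\om_p)$. For $f\in L[[\la]]$ let
\begin{equation}
 \hat f=\exp\Big(\big(\om-\sum_jy^jv_j\big)\cdot\pa'\Big)f\ \in L[[\la,\om]] ,
\end{equation}
with $\hat f=f$ if $p=0$. This is a ring homomorphism which takes $(\pa_i-v_i\cdot\pa')f$ to $\pa_i\hat f$. Hence
\begin{equation}\label{hat}
 \pa_i\hat\chi=\hat U_i\hat\chi,\qquad \nabla_k\hat\chi=0,\quad\mbox{where }\nabla_k=\pa'_k-\frac{\pa}{\pa\om_k}.
\end{equation}
Here and below, derivations of $L$ act on series coefficientwise. The coefficient of $\la^m$ in $\hat\chi$ is $\exp(\om\cdot\pa')\chi^{(m)}$ plus a series with coefficients in $K_m$. So $K_m$ is generated over $K$ by the coefficients of $\hat\chi$ modulo $\la^m$.

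The next lemma takes the place of the Galois correspondence. The use of differentials in its proof follows Ax \cite{Ax}.

\head{Lemma 1.}{\em Let $P\subset L$ be a subfield which is stable under all $\pa_i,\pa'_k$, contains $C$ and the coefficients of the $U_i$, and satisfies $P(y)\supset K$. If $f_1,\dots,f_r\in L$ are algebraically independent over $P$, there are derivations $X_1,\dots,X_r$ of $L$ which vanish on $P$, commute with the $\pa_i$, and have $\det(X_kf_l)\neq0$.}

\sub{Proof.} Let $\kappa:L\to\Omega$ be the universal derivation of $L$ over $P$. The $\pa_i$ and $\pa'_k$ act on $\Omega$ and commute with $\kappa$. By (\ref{sys}), $\theta=\chi^{-1}\kappa\chi$ satisfies $\pa_i\theta=v_i\cdot\pa'\theta$. So the $\pa_i$ annihilate the coefficients of $\hat\theta$, and they also annihilate the $\kappa y^j$. These elements span $\Omega$ over $L$, because the coefficients of $\hat\theta$ span the same space as those of all $\pa'^\alpha\theta$, and $\kappa\chi=\chi\theta$.

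Choose a basis $(\epsilon_s)$ of $\Omega$ among them and write $\kappa f=\sum_sX_s(f)\epsilon_s$. The $X_s$ are derivations which vanish on $P$ and commute with the $\pa_i$. In characteristic zero the $\kappa f_l$ are linearly independent, so the matrix $(X_sf_l)$ has rank $r$. \done

Put $O=C[[\la,\om]]$ and $O_0=C[[\om]]$, with fraction fields $F$ and $Q$. We write $\ord$ for the order in $\la$ on $F$, and for the least order of the entries of a matrix.

Let $\fl$ be the Lie algebra of all derivations $X$ of $L$ which vanish on $K$ and commute with the $\pa_i$. By (\ref{hat}),
\begin{equation}\label{X}
 X\hat\chi=\hat\chi\,x\qquad\mbox{with }x\in\gl_N(O).
\end{equation}
The map $X\mapsto x$ is an injective homomorphism of Lie algebras over $C$, and we identify $\fl$ with its image. It has three properties.
\begin{itemize}
\item It is closed in the $(\la,\om)$-adic topology. Indeed, if a sequence in $\fl$ converges, the corresponding derivations become stationary on each element of $L$, and their limit lies in $\fl$.
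\item It is stable under $\nabla_k$, since $[\pa'_k,X]\in\fl$ and $[\pa'_k,X]\hat\chi=[\nabla_k,X]\hat\chi=\hat\chi\,\nabla_kx$.
\item The elements which vanish on $K_m$ form the ideal $\fl^m=\{x\in\fl:\ord x\ge m\}$.
\end{itemize}
Let $\fl_m\subset\gl_N(O_0)$ be the space of coefficients of $\la^m$ of the elements of $\fl^m$. Then $[\fl_k,\fl_m]\subset\fl_{k+m}$.

We shall use two standard consequences of the linear compactness of power series spaces. A closed subspace has a closed image under a continuous linear map. A closed subspace is also the common kernel of the continuous functionals which vanish on it.

\head{Lemma 2.}{\em The current $\sum\gamma_{\alpha kl}\,\pa'^\alpha j^{(m)}_{kl}$ is trivial if and only if $\sum\gamma_{\alpha kl}\,(\pa_\om^\alpha u_{kl})(0)=0$ for all $u\in\fl_m$.}

\sub{Proof.} The current has the potential $\ell=\sum\gamma_{\alpha kl}\pa'^\alpha w^{(m)}_{kl}$. Since $C\subset K_m$, it is trivial exactly when $\ell\in K_m$. If $\ell$ is algebraic over $K_m$, its trace divided by its degree is a potential in $K_m$. By Lemma 1 with $P=K_m$, the current is therefore trivial exactly when $X\ell=0$ for all $X\in\fl^m$.

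Let $u$ be the coefficient of $\la^m$ in the matrix of such an $X$. The coefficient of $\la^m$ in (\ref{X}) gives $X\exp(\om\cdot\pa')w^{(m)}=u$. Thus $X\pa'^\alpha w^{(m)}=(\pa_\om^\alpha u)(0)$. \done

So level $m$ contains a nontrivial current exactly when $\fl_m\neq0$. For a $C$-subspace $W\subset O_0^r$ define its {\em density} by
\[
 \dens W=\limsup_{s\to\infty}\ \nu_s^{-1}\dim_C\big(W\bmod(\om)^s\big).
\]
Lemma 2 and the description of the rank given above show that
\begin{equation}\label{cm}
 c_m=\dens\fl_m .
\end{equation}
For $p=0$ this reads $c_m=\dim_C\fl_m$.

\medskip
We call $\fg=F\fl\subset\gl_N(F)$ the {\em structure algebra}. It plays the role of the Lie algebra of the differential Galois group of (\ref{hat}). It is {\em absolutely simple} if it is simple over the algebraic closure of $F$.

Our hypotheses on $\fg$ follow from a condition on the linear system itself. Let ${\cal P}(k)$ be the field of iterated Puiseux series in $\om_1,\dots,\om_p,\la$ over a field $k$. We call the system {\em irreducible} if the operators $\pa_i-\hat U_i$ have no common proper nonzero invariant subspace in ${\cal P}(\bar K)^N$. For $p=0$ this means that no gauge transformation, given by a Puiseux series in $\la$ with coefficients algebraic over $K$, makes the $U_i$ block triangular.

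\head{Lemma 3.}{\em If $N\ge2$, the $U_i$ are traceless and the system is irreducible, then $\fg$ is semisimple. If moreover $N$ is prime, $\fg$ is absolutely simple.}

\sub{Proof.} The coefficients of $\det\hat\chi$ lie in $C$, so all $x\in\fl$ are traceless. The field ${\cal P}(C)$ is algebraically closed and contains $F$. Let $W\subset{\cal P}(C)^N$ be an $\fl$-invariant subspace. The span of $\hat\chi W$ over ${\cal P}(L)$ is stable under all $\pa_i-\hat U_i$ and all $X\in\fl$.

Applying $X$ to a vector of its reduced echelon basis gives a vector of the span with zero pivot entries, hence zero. By Lemma 1 this basis is defined over ${\cal P}(\bar K)$. So $W$ is zero or everything.

Thus $\fg$ is traceless and acts absolutely irreducibly, which makes it semisimple. If it split into two nonzero ideals over $\bar F$, the representation would be a tensor product with both factors of dimension at least two. \done

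\section{Independence of the conserved currents}

\subsection{A dichotomy}

For $p=0$ we call $\la$ {\em formally removable} (cf.\ \cite{Mar}) if there is a $g\in GL_N(K[[\la]])$ with
\begin{equation}\label{rem}
 \pa_ig=U_i\,g-g\,U_i(0),\qquad g(0)=I .
\end{equation}

\head{Theorem 1.}{\em Let $\fg$ be semisimple, as is the case for a traceless irreducible system. Then exactly one of the following holds.
\begin{itemize}
\item[(a)] All currents of all levels $m\ge1$ are trivial.
\item[(b)] There is an $r$ such that any $r$ consecutive levels contain a nontrivial current.
\end{itemize}
For $p=0$, case (a) holds if and only if $\la$ is formally removable.}

\sub{Proof.} By Lemma 2, (a) means $\fl^1=0$. Suppose $\fl^1\ne0$. Then $F\fl^1$ is a nonzero ideal of $\fg$, so its centre is zero. Choose $x_1,\dots,x_q\in\fl^1$ which span it. The $F$-linear map $u\mapsto([x_1,u],\dots,[x_q,u])$ is injective on $F\fl^1$. A left inverse lowers orders by at most some constant $r$. Therefore
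\[
 \ord u<\min_s\ \ord[x_s,u]\le\ord u+r\qquad(0\ne u\in\fl^1).
\]
So each level with $\fl_m\ne0$ is followed by another one within $r$ steps. Enlarging $r$ to reach the first such level gives (b).

Now let $p=0$. If (\ref{rem}) holds, $\chi^{-1}g\chi^{(0)}$ has coefficients in $C$. Then $L=K_1$, and (a) follows.

Conversely, let $\fl^1=0$. Then $x\mapsto x(0)$ is injective, so $\fl$ is finite-dimensional over $C$. Its radical spans a solvable ideal of $\fg$, so $\fl$ is semisimple. Suppose the representations $x\mapsto x$ and $x\mapsto x(0)$ agree modulo $\la^k$. The coefficient of $\la^k$ in their difference is a 1-cocycle. By Whitehead's lemma it is removed by conjugation with some $I+\la^kh_k$. Iterating, we find $h\in GL_N(O)$ with $h(0)=I$ and $xh=h\,x(0)$ for all $x\in\fl$.

The matrix $g=\chi h(\chi^{(0)})^{-1}$ satisfies (\ref{rem}) and is annihilated by $\fl$. By Lemma 1 its coefficients are algebraic over $K$. The normalized trace to $K$ is $K$-linear, fixes $K$ and commutes with the $\pa_i$. Applying it to the coefficients of $g$ gives a solution of (\ref{rem}) over $K$. \done

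\subsection{The number of currents at each level}

We need some rules for densities. They are obvious or empty for $p=0$. For a subspace $Z\subset O$, let $Z_k\subset O_0$ be the space of coefficients of $\la^k$ of the elements of $Z\cap\la^kO$.

\head{Lemma 4.}{\em
\begin{itemize}
\item[(i)] An $O_0$-linear map $O_0^r\to O_0^{r'}$ does not increase densities. Multiplication by a nonzero element of $O_0$ preserves them.
\item[(ii)] Let $V\subset Q^r$ be a $Q$-subspace of dimension $t$, and let $W\subset V\cap O_0^r$. Then $\dens W\le t$. Equality holds if $W$ contains an $O_0$-module which spans $V$.
\item[(iii)] Let $Z\subset O$ be closed and stable under all $\nabla_l$, with $Z_k\ne O_0$ for all $k<M$. Then $Z\bmod\la^M$, viewed as a subspace of $O_0^M$, has density zero.
\end{itemize}}

\sub{Proof.} (i) The first claim is clear. If $f$ vanishes to order $k$ at $\om=0$, then $fW\bmod(\om)^{s+k}$ and $W\bmod(\om)^s$ have equal dimension, and $\nu_{s+k}/\nu_s\to1$.

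(ii) Choose $t$ coordinates such that the projection $\pi:V\to Q^t$ is bijective. A nonzero multiple of $\pi^{-1}$ has entries in $O_0$. By (i), $\dens W=\dens\pi W\le t$. Under the additional hypothesis, $\pi W\supset fO_0^t$ for some $f\ne0$.

(iii) Let $\sum\gamma_\alpha\pa'^\alpha\in\cal D$ act on $O_0$ as the functional $f\mapsto\sum\gamma_\alpha(\pa_\om^\alpha f)(0)$. This identifies ${\cal D}^M$ with the continuous dual of $O/\la^MO$, and
\[
 (\pa'_l\,\psi)(z)=\pa'_l\big(\psi(z)\big)-\psi(\nabla_lz)\qquad(\psi\in{\cal D}^M).
\]
So the annihilator $Z^\perp$ of $Z\bmod\la^M$ is a left submodule. The density in question is the rank of ${\cal D}^M/Z^\perp$.

For $k<M$, the closed space $Z\bmod\la^{k+1}$ does not contain $\la^kO_0$. Hence $Z^\perp$ has an element whose last nonzero component is the one belonging to $\la^k$. These $M$ elements form a triangular system, so the rank is zero. \done

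\head{Theorem 2.}{\em Let $\fg$ be absolutely simple of dimension $D$. Then either $c_m=0$ for all $m\ge1$, or there is an integer $e\ge1$ such that
\begin{equation}\label{main}
 c_m+c_{m+1}+\dots+c_{m+e-1}\le D\qquad\mbox{for all }m\ge1,
\end{equation}
with equality for all large $m$. In particular $c_{m+e}=c_m$ for all large $m$. For $p=0$, the first case occurs if and only if $\la$ is formally removable.}

\medskip
The proof finds a subfield of $F$ over which $\fl$ is defined and is as large as possible. This idea comes from the work of Weisfeiler \cite{Wei} and Pink \cite{Pink} on Zariski dense subgroups. The way of producing scalars in step 1 is standard in the theory of rings with polynomial identities.

\sub{Proof.} The last sentence is part of Theorem 1. Suppose that $c_{m_0}>0$ for some $m_0\ge1$, and put
\[
 Z=\{z\in O:\ z\fl\subset\fl\},\qquad E=\mbox{the fraction field of }Z,\qquad \fh=E\fl .
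\]
The $C$-algebra $Z$ is closed and $\nabla$-stable, because $\fl$ is. Any $z\in F$ with $z\fl\subset\fl$ lies in $Z$. Indeed, it preserves the finitely generated $O$-module $O\fl$, and $O$ is integrally closed.

\sub{Step 1. There is an $F$-linear bijection $\Phi:\fg\to F^D$ with $\Phi(\fl)\subset Z^D$, and $Z$ contains a nonzero element of positive order.}

Since $\fl^1\ne0$ and $\fg$ is simple, $F\fl^1=\fg$. Let $\cal A$ be the $C$-span of all nonempty products of operators $\ad x$ with $x\in\fl^1$. Its elements preserve $\fl$ and raise the order. By Burnside's theorem, $F{\cal A}={\rm End}_F\,\fg$.

There is a multilinear noncommutative polynomial $f$ with integer coefficients whose values on $D\times D$ matrices over $F$ are scalar and not all zero \cite{For,Raz}. By multilinearity we can choose $T_2,\dots,T_q\in\cal A$ such that
\[
 \psi(T)=f(T,T_2,\dots,T_q)
\]
is a nonzero linear functional on ${\rm End}_F\,\fg$. If $T$ preserves $\fl$, then $\psi(T)\in Z$. A nonzero value of $\psi$ on $\cal A$ has positive order.

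Now consider the functionals $x\mapsto\psi(S\,(\ad x)\,S')$ on $\fg$, with $S,S'\in\cal A$. They map $\fl$ into $Z$. For $x\neq0$ the products $S\,(\ad x)\,S'$ span ${\rm End}_F\,\fg$, so the functionals have no common zero other than $0$. Any $D$ independent ones among them define $\Phi$.

It follows that $\Phi(\fh)=E^D$. It also follows that the orders of the nonzero elements of $E$ form a group $e\mathbb Z$ with $e\ge1$.

\sub{Step 2. We have $Z_k=O_0$ for some $k$.}

Suppose not. Choose $0\ne g\in O$ such that $g\Phi^{-1}$ has entries in $O$. Let $g_0$ be its leading coefficient in $\la$, and put $M=m_0+\ord g+1$. We have $g\fl\subset g\Phi^{-1}(Z^D)$. By Lemma 4(iii) and (i), $g\fl\bmod\la^M$ has density zero. But it contains $\la^{M-1}g_0\fl_{m_0}$, which has density $c_{m_0}>0$. This is a contradiction.

Consequently $e$ divides $k$. Taking quotients of elements of $Z$ of order $k$, we also see that the discrete valuation ring $R=\{z\in E:\ord z\ge0\}$ has residue field $Q$.

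\sub{Step 3. The count for $\fh$.}

Let $\fh_m\subset\gl_N(Q)$ be the space of coefficients of $\la^m$ of the elements of $\fh$ of order at least $m$. By step 2 it is a vector space over $Q$. Choose $\mu\in E$ of order $e$. Multiplication by $\mu$ shows that $\fh_{m+e}=\fh_m$.

The $R$-module $H=\{u\in\fh:\ord u\ge0\}$ spans $\fh$, and the orders in $\Phi(H)\subset E^D$ are bounded below. So $H$ is free of rank $D$. The quotient $H/\mu H$ is filtered by the order, with successive quotients $\fh_0,\dots,\fh_{e-1}$. Hence
\begin{equation}\label{hsum}
 \dim_Q\fh_0+\dots+\dim_Q\fh_{e-1}=D .
\end{equation}

\sub{Step 4. The count for $\fl$.}

Since $\fl_m\subset\fh_m$, (\ref{cm}) and Lemma 4(ii) give $c_m\le\dim_Q\fh_m$. With (\ref{hsum}) this proves the inequality (\ref{main}).

Choose $D$ elements of $H$ whose leading coefficients form bases of $\fh_0,\dots,\fh_{e-1}$. Some nonzero element of $Z$ multiplies all of them into $\fl$. The orders occurring in $Z$ form a semigroup with greatest common divisor $e$, so they include all large multiples of $e$. Therefore $\fl_m$ spans $\fh_m$ over $Q$ for all large $m$.

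By step 2, $\fl_m$ contains the $O_0$-module generated by $\fl_{m-k}$. For large $m$ this module spans $\fh_{m-k}=\fh_m$. Lemma 4(ii) now gives $c_m=\dim_Q\fh_m$, and equality in (\ref{main}) follows from (\ref{hsum}). \done

\subsection{The meaning of the period}

For $p>0$ we call the system {\em autonomous} if $K=K_*(y)$, where $K_*$ is a subfield as in Lemma 1 and the $y^j$ are algebraically independent over $K_*$. This expresses that the coordinates $y^j$ do not enter explicitly.

For $p=0$, let $K'$ be the algebraic closure of $K$ in $L$. The {\em adjoint system} is $\pa_iY=[U_i,Y]$, with $Y$ restricted to the span of $\chi\fg\chi^{-1}$. This span is stable under $\fl$, so it has a basis over $K'((\la))$ by the echelon argument of Lemma 3. For $\fg=\fsl_N(F)$ it consists of all traceless matrices.

\head{Theorem 3.}{\em Assume that the second case of Theorem 2 holds.
\begin{itemize}
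\item[(i)] Let $p>0$, let the system be autonomous, and let some $v_i$ have a nonzero linear term (for a bicomplex this means $b\ne0$). Then $e=1$, so $c_m=D$ for all large $m$.
\item[(ii)] Let $p=0$. Then $e$ is the largest order of a series $0\ne\mu\in\la C[[\la]]$ such that the adjoint system is gauge equivalent over $K'((\la))$ to a system with coefficients in $K'((\mu))$.
\end{itemize}}

\sub{Proof.} (i) Apply Lemma 1 to $P=K_*$ and the $y^j$. The values $X_ky^j$ lie in $C$. So some $C$-linear combination $\varepsilon$ of the $X_k$ has $\varepsilon y^j=\delta_i^j$, and it preserves $K$. Put $\eta=v_i\cdot\pa/\pa\om$. Then $\varepsilon+\eta$ commutes with the $\pa_j$ and annihilates the $\hat U_j$. Hence $(\varepsilon+\eta)\hat\chi=\hat\chi\beta$ with $\beta\in\gl_N(O)$. For $X\in\fl$ we have $[\varepsilon,X]\in\fl$ and
\[
 [\varepsilon,X]\hat\chi=[\varepsilon+\eta,X]\hat\chi=\hat\chi\,(\eta x+[\beta,x]).
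\]
Thus $\eta+\ad\beta$ preserves $\fl$. By the Leibniz rule, $\eta$ preserves $Z$.

Let the $l$th component of $v_i$ have order one. By step 2 there is a $z\in Z$ with leading term $\la^k\om_l$. Then $z$ and $\eta z$ have orders $k$ and $k+1$, so $e=1$.

(ii) The closed algebra $Z$ contains $C[[z]]$ for some $z\neq0$ of positive order. So $E$ is a finite extension of $C((z))$. It is therefore complete, and $E=C((\mu))$ with $\ord\mu=e$.

A basis of $\fg$, conjugated by $\chi$, gives a fundamental matrix $\Psi\in GL_D(L((\la)))$ of the adjoint system. It satisfies $X\Psi=\Psi\rho(x)$, where $\rho(x)$ is the matrix of $\ad x$. Take the basis in $\fh$, so that $\rho(x)$ has entries in $C((\mu))$. Write $\Psi=\sum_{s=0}^{e-1}\la^s\Psi_s$ with $\Psi_s$ over $L((\mu))$. Then $X\Psi_s=\Psi_s\rho(x)$.

As $\Psi$ is invertible, some $D$ rows of the $\Psi_s$ form an invertible matrix $\Psi'$. Both $\Psi\Psi'^{-1}$ and $(\pa_i\Psi')\Psi'^{-1}$ are annihilated by $\fl$. By Lemma 1 they have entries in $K'((\la))$ and $K'((\mu))$, respectively. This is the required equivalence.

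Conversely, suppose that in some gauge the coefficients lie in $K'((\mu'))$, with $\ord\mu'=e'$. Decompose a fundamental matrix as $\sum_{s=0}^{e'-1}\la^s\Psi_s$ over $L((\mu'))$. Every $\Psi_s$ is a solution, and some $D$ of their columns form a fundamental matrix. It differs from the first one by a factor in $GL_D(F)$. In the corresponding basis of $\fg$, all $\rho(x)$ have entries in $C((\mu'))$. From $\rho(zx)=z\rho(x)$ we get $Z\subset C((\mu'))$. So $e'$ divides $e$. \done

\section{Applications to some integrable models}

\subsection{Chiral models and self-dual Yang--Mills equations}

Let $\fs\subset\gl_N(\CC)$ be semisimple. In (\ref{reg}) take $n=2$, $B_i=0$ and $A_i=\pa_i\varphi$, where $\varphi$ has values in $\fs$. The bicomplex conditions reduce to
\begin{equation}\label{ym}
 \Box\varphi+[\pa_1\varphi,\pa_2\varphi]=0,\qquad \Box=d_1\pa_2-d_2\pa_1 ,
\end{equation}
and we assume $\Box\ne0$. The choice $(d_1,d_2)=(\pa_2,\pa_1)$ gives the principal chiral model. The choice $(\pa'_1,\pa_1)$ gives Ward's chiral model in three dimensions, and $(\pa'_1,\pa'_2)$ gives the self-dual Yang--Mills equations.

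Let $\cal F$ be the field of rational functions of $y^1,y^2$ and the jets of $\varphi$, subject to (\ref{ym}). After a linear change of coordinates, (\ref{ym}) has Cauchy--Kovalevskaya form. So the differentials of the jets of order $k$, modulo lower ones, form the space ${\cal F}\otimes\fs^*\otimes{\cal R}_k$, where ${\cal R}=\CC[\pa,\pa']/(\Box)$. An element $f\in\cal F$ of order $k\ge0$ has a nonzero symbol in this space.

Choose a linear combination $\pa$ of $\pa_1,\pa_2$ which does not divide $\Box$. It is not a zero divisor in $\cal R$, so $\pa f$ has a nonzero symbol. Hence the common kernel of $\pa_1,\pa_2$ on $\cal F$ is $\CC$.

Take $\chi=\exp(\la\varphi+\la^2\varphi_2+\cdots)$. Equation (\ref{sys}) prescribes $\fs$-valued expressions for the $\pa_i\varphi_m$, and we adjoin the $\fs$-valued $\pa'^\alpha\varphi_m$ as indeterminates. Let $K$ be generated by $C$, the $y^j$ and the jets of the $A_i$. Then $\fl\subset\la\,\fs\otimes O$.

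The components of the $\pa'^\alpha\varphi$ do not occur in (\ref{ym}) or in its derivatives. They are therefore algebraically independent over the $y^j$ and the jets of the $A_i$. They remain so over $K$, because a differential field with constants $\CC$ is linearly disjoint over $\CC$ from the constants of any extension. So there is no relation among the $\fs$-components of the $\pa'^\alpha j^{(1)}$. Since $\fl_1$ is closed, Lemma 2 gives $\fl_1=\fs\otimes O_0$.

From $[\fl_1,\fl_m]\subset\fl_{m+1}$ and $[\fs,\fs]=\fs$ we obtain $\fl_m=\fs\otimes O_0$, and thus
\begin{equation}
 c_m=\dim\fs\qquad\mbox{for every }m\ge1 .
\end{equation}
Hence the $\fs$-components of the nonlocal currents of \cite{BIZZ,PSW,Poh}, together with all their transverse derivatives, are independent at every level, for every semisimple gauge algebra.

\subsection{Evolution equations and examples of every period}

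The following examples can be computed directly by the prolongation argument of Wahlquist and Estabrook \cite{WE}. They show which sequences $c_m$ the theorems must allow.

Let $p=0$, and let $K$ be the field of rational functions of fields $u_k$ and their $\pa_1$-derivatives, with $\pa_2$ given by an evolution equation. Let $U_1=G_0+\sum_{k\ge1}u_kG_k$ with $G_k\in\gl_N(\CC[\la])$. Suppose that the $G_k$ generate a dense subalgebra of a Lie algebra $\fa=\prod_{m\ge0}\la^m\fa_m$, that $\fa_0$ is the Lie algebra of a connected algebraic group, and that $U_2$ has values in $\fa$.

Take for $\chi$ a generic point of the group belonging to $\fa$. If $f\in L$ and $\pa_1f=0$, a look at the highest derivative shows that $f$ does not depend on the jets of the $u_k$. It is then annihilated by the right invariant vector fields of all $G_k$, so it is constant. Hence $C=\CC$. The algebra $\fl$ consists of the left invariant vector fields, and $c_m=\dim\fa_m$.

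\sub{Example: the nonlinear Schr\"odinger system.} Exchanging the two maps in the bicomplex of \cite{DMH} makes it regular. After dropping the trace we have $U_1=q\sigma_++r\sigma_-+\frac i2\la\sigma_3$. So $\fa=\fsl_2(\CC[[\la]])$, and $c_m=3$ for all $m$. \done

\sub{Example: the modified Gelfand--Dickey equations} \cite{DS}. Here $U_1={\rm diag}(u_1,\dots,u_N)+\la\Pi$, where $\sum u_k=0$ and $\Pi$ is the cyclic permutation matrix. The space $\fa_m$ consists of the traceless matrices of the form (diagonal)$\cdot\Pi^m$. Therefore
\[
 c_m=\begin{cases}N-1&\mbox{if $N$ divides $m$,}\\ N&\mbox{otherwise.}\end{cases}
\]
The sum over $N$ levels is $N^2-1$, so $e=N$. Every period thus occurs for a classical soliton equation. For the modified KdV equation the sequence is $2,1,2,1,\dots$. \done

\sub{Example: a late onset.} Let $n=1$ and $U_1=u_1\sigma_++u_2\sigma_-+(u_3\la^k+u_4\la^{k+1})\sigma_3$ with $k\ge2$. Then $c_m=3$ on the semigroup generated by $k$ and $k+1$, and $c_m=0$ elsewhere. Here $e=1$, but $c_{k^2-k-1}=0$. So the threshold in Theorem 2 cannot be bounded in terms of $N$ and $e$. \done

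\subsection{Remarks on true and fake Lax pairs}

Let $p=0$ and let the $U_i$ be traceless $2\times2$ matrices, for arbitrary field equations. Suppose that the system at $\la=0$ is irreducible over $\bar K$. The argument of Lemma 3, applied to $\chi^{(0)}$, gives $\fl_0=\fsl_2(C)$. Each $\fl_m$ is then an ideal of $\fsl_2(C)$. So $c_m$ is $0$ or $3$, and the levels with $c_m=3$ are closed under addition.

If $c_1=0$, the proof of Theorem 1, read modulo $\la^2$, solves (\ref{rem}) to first order. That is, the linear term of $U$ is a coboundary in the horizontal gauge cohomology of \cite{Mar}. Hence {\em if this one cohomology class is nonzero, every level gives three new conservation laws}.

The hypothesis of Theorem 1 cannot be dropped. Let $S$ be any nonempty set of positive integers. For $m\in S$, let $\sum_i f_i^{(m)}\xi^i$ be conservation laws over $K$ which are linearly independent modulo trivial ones, for instance those of the KdV equation. Let $f^{(m)}$ be their potentials, and put
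\[
 U_i=\sum_{m\in S}\la^mf_i^{(m)}\sigma_3,\qquad \chi=\exp\Big(\sum_{m\in S}\la^mf^{(m)}\sigma_3\Big).
\]
By the Kolchin--Ostrowski theorem, the potentials of linearly independent conservation laws are algebraically independent. So the levels with a nontrivial current are exactly those in $S$, and $\la$ is not formally removable. For a reducible system, a non-removable parameter is therefore compatible with finitely many currents, and with unbounded gaps.

\section{Conclusions}

The iteration of \cite{DMH} guarantees conservation. For regular bicomplexes with semisimple structure algebra we have shown that it produces either no nontrivial current at all, or nontrivial currents at a positive proportion of the levels. For zero curvature representations, the two cases are separated exactly by the formal removability of the spectral parameter. For an absolutely simple structure algebra, the number of new currents is eventually periodic, with mean value $0$ or $\dim\fg/e$.

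Several questions lie outside these results. We have not treated difference equations, or bicomplexes in which $\delta$ is not a covariant derivative. The latter include the KP bicomplex and those from which local densities are extracted in \cite{DMH}. For a structure algebra which is semisimple but not absolutely simple, we have the dichotomy but no general exact count. Finally, triviality refers here to potentials for the $\pa_i$, as is natural in a bicomplex. Whether the associated charges are finite depends on boundary conditions, and in higher dimensions they may diverge \cite{IW}.

\end{document}
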